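\documentclass[11pt,a4paper,leqno]{amsart}

\title[Exact propagation of Gelfand--Shilov singularities]
{Exact propagation of Gelfand--Shilov singularities for evolution equations with constant coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\co}{\mathbf C}
\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\cc}[1]{\mathbf C^{#1}}
\newcommand{\BC}{\mathbf B}
\newcommand{\BR}{\mathbf B_{\mathbf R}}
\newcommand{\SR}{\mathbf S}
\newcommand{\rB}{\operatorname{B}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ep}{\varepsilon}
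\newcommand{\fy}{\varphi}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\cS}{\mathscr S}
\newcommand{\cV}{\mathscr V}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\begin{document}

\begin{abstract}
We determine the anisotropic Gelfand--Shilov, Gabor, Gevrey and $C^\infty$ wave front sets of the fundamental solution of $\partial_\tau+iP(D)$, in any dimension and for all indices. Here $P$ is an arbitrary polynomial whose imaginary part is bounded above. The singularities travel on straight rays, and a mountain pass level in complex frequency space decides which velocities occur. Some of them need not come from any real Hamiltonian trajectory. The proof rests on a converse to the method of steepest descent which is uniform in the phase. The wave front sets are semialgebraic and change only on finitely many rational lines in the plane of indices. We extend this last result to all holonomic tempered distributions.
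\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For $t,s>0$ with $t+s>1$, membership in the Beurling type Gelfand--Shilov space $\Sigma_t^s(\rr d)$ is expressed by the decay
\[
|V_\fy u(x,\xi)|\lesssim e^{-r(|x|^{1/t}+|\xi|^{1/s})}\qquad\forall r>0
\]
of the short-time Fourier transform. Rodino and Wahlberg \cite{RW1} localized this estimate along the curves $\lambda\mapsto(\lambda^tx,\lambda^s\xi)$ and obtained the anisotropic wave front set $\WF^{t,s}(u)$. One of their purposes was to follow singularities under Hamiltonians that are not quadratic. The basic problem of this kind is
\begin{equation}\label{eq:cauchy}
\partial_\tau u+iP(D)u=0\quad(\tau>0),\qquad u(0)=u_0\in\cS'(\rr d),
\end{equation}
where $P$ is a polynomial of degree $m$ such that
\begin{equation}\label{eq:petrovsky}
\sup_{\xi\in\rr d}\im P(\xi)<\infty.
\end{equation}
Up to a constant, the fundamental solution $E_\tau=e^{-i\tau P(D)}\delta_0$ is the inverse Fourier transform of the chirp $e^{-i\tau P}$.

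For $d=1$, $P=\xi^m$ and $t=s(m-1)>1$, it is shown in \cite{RW1} that $\WF^{t,s}(E_\tau)$ is the curve $x=\tau P'(\xi)$. For the same indices and real $P$ in any dimension, Wahlberg \cite{W1} proved that $\WF^{t,s}$ is transported by the Hamilton flow of the principal part $P_m$. Tempered versions appear in \cite{RW2,W2}.

The difficult range is $t<s(m-1)$. It contains the isotropic wave front sets when $m\geqs3$, and the local ones, which correspond to $t=0$, when $m\geqs2$. In this range the results known to us require a nondegenerate principal part. Near the zeros of $\nabla P_m$ the lower order terms matter, and even the Hamilton flow of the full symbol gives the wrong answer. For instance, all trajectories of
\begin{equation}\label{eq:introexample}
P(\xi)=\xi_1(1+\xi_2^2)+\tfrac13\xi_1^3(1+\xi_2^2)^3
\end{equation}
have speed $|\nabla P(\xi)|\geqs1+|\xi|^2$, and yet $E_\tau$ is singular along a line for every $\tau>0$.

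We compute $\WF^{t,s}(E_\tau)$ under the sole assumption \eqref{eq:petrovsky}. For a polynomial $f$ on $\cc d$ define the mountain pass level
\[
c(f)=\inf_\Gamma\max_\Gamma\re f,
\]
where $\Gamma$ runs through the $d$-chains in the unit ball of $\cc d$ whose boundary is the unit sphere of $\rr d$. Put
\[
f(\zeta)=i\lambda^{t+s}\la v,\zeta\ra-iP(\lambda^s(\xi+\zeta))-\tfrac12\lambda^{t+s}\la\zeta,\zeta\ra .
\]
Let $\cV^{t,s}(P)$ be the complement in $\rr{2d}$ of the set of points $(v,\xi)$ near which $c(f)/\lambda\to-\infty$ uniformly as $\lambda\to\infty$. Our main result, Theorem \ref{thm:main}, is the identity
\begin{equation}\label{eq:intromain}
\WF^{t,s}(E_\tau)=\{(\tau v,\xi):\ (v,\xi)\in\cV^{t,s}(P)\setminus0\},\qquad\tau>0,
\end{equation}
together with its counterparts for the Gevrey, Gabor and $C^\infty$ wave front sets. Thus the singularities of $E_\tau$ move with constant velocities, whether or not a classical trajectory carries them, and there are no exceptional times. The identity also gives the wave front sets of all chirps with real polynomial phase.

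The paper is arranged as follows. Section \ref{sec:prelim} fixes notation, and Section \ref{sec:windows} gives a common description of the four types of wave front set. In Section \ref{sec:descent} we prove the estimate behind \eqref{eq:intromain}, namely
\begin{equation}\label{eq:introdescent}
C^{-1}M^{-8d-1}e^{c(f)}\leqs\sup_\omega\Big|\int_{y\in\rr d,\ |y|<1}\omega(y)e^{f(y)}\,\dd y\Big|\leqs Ce^{c(f)}.
\end{equation}
Here $\omega$ is holomorphic and bounded by one in the complex unit ball, $M$ measures the size of $\nabla f$, and $C$ depends only on $d$ and the degree of $f$. So, up to a power of $M$, any cancellation that is common to all amplitudes is explained by a deformation of the contour.

Section \ref{sec:propagation} contains the proof of \eqref{eq:intromain} and the resulting inclusion for other initial data. In Section \ref{sec:structure} we show that $\cV^{t,s}(P)$ is semialgebraic and depends only on the position of $(t,s)$ relative to finitely many rational lines. We deduce a necessary and sufficient condition for $E_\tau$ to be smooth. Smoothness at one positive time turns out to imply Gevrey regularity at all positive times. Section \ref{sec:rays} compares $\cV^{t,s}(P)$ with the real and complex trajectories and treats \eqref{eq:introexample}.

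It was observed in \cite{RW1} that $\WF^{s,s}(u)$ equals the Gabor wave front set for all $s>\frac12$ in most computable cases. In Section \ref{sec:rays} we see that this can fail for a polynomial chirp. In Section \ref{sec:holonomic} we prove that for every holonomic $u\in\cS'(\rr d)$ it holds for large $s$, after finitely many jumps at rational values.

We end with some background. Minimax contours and their homological meaning are classical in the saddle point method \cite{Fedoryuk,Malgrange,Pham}; see \cite{AFH,PWM} for recent accounts. That theory mainly concerns a fixed phase multiplied by a large parameter, whereas the coefficients of our phases grow at different rates. Homological criteria for fundamental solutions go back to the theory of lacunas \cite{ABG}. The idea of using closed forms to limit what contour deformation can achieve appears in \cite{LY}.

For regular holonomic distributions the $C^\infty$ and analytic wave front sets coincide \cite{Andronikof}. Rational Gevrey indices for ordinary differential equations are due to Ramis \cite{Ramis}, and isotropic upper bounds for wave front sets are studied in \cite{AD,ACRS}. Section \ref{sec:holonomic}, and only that section, uses the theorem of Kedlaya and Mochizuki on meromorphic connections. We do not treat equations with potentials, for which we refer to \cite{CRW1,CRW2,RW3}, and all our distributions are tempered.

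\section{Preliminaries}\label{sec:prelim}

We write $\la\cdot,\cdot\ra$ for the bilinear scalar product on $\cc d$, $\zeta^2=\la\zeta,\zeta\ra$, $\la x\ra=(1+|x|^2)^{1/2}$ and $D=-i\partial$. Open real balls are denoted $\rB_r(x)$, and $\rB_r=\rB_r(0)$. The closed unit ball of $\cc d$ is $\BC$, its real part is $\BR=\BC\cap\rr d$, and $\SR=\partial\BR$ is the oriented real unit sphere. The Fourier transform is unitary on $L^2$, and $V_\fy u(x,\cdot)$ is the Fourier transform of $u\,\overline{\fy(\cdot-x)}$.

\subsection{Wave front sets}
Let $t,s>0$ and $t+s>1$. The space $\Sigma_t^s(\rr d)\neq\{0\}$ consists of the $\fy\in\cS(\rr d)$ such that $|\fy(x)|\lesssim e^{-r|x|^{1/t}}$ and $|\wh\fy(\xi)|\lesssim e^{-r|\xi|^{1/s}}$ for all $r>0$. Fix $\fy\in\Sigma_t^s(\rr d)\setminus0$. Following \cite{RW1}, a point of $\rr{2d}\setminus0$ lies outside $\WF^{t,s}(u)$ if it has a neighborhood $U$ with
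\[
\sup_{\lambda\geqs1,\ (x,\xi)\in U}e^{r\lambda}|V_\fy u(\lambda^tx,\lambda^s\xi)|<\infty\qquad\forall r>0.
\]
With $\lambda^r$ in place of $e^{r\lambda}$ one obtains the anisotropic Gabor wave front set $\WF_{\rm g}^{s/t}(u)$ \cite{RW2}, written $\WF_{\rm g}(u)$ if $t=s$. The $C^\infty$ wave front set is $\WF(u)$ \cite{Hormander}. For $s>1$ we denote by $G^s$ the Gevrey class of Beurling type and by $\WF_s(u)$ the corresponding wave front set \cite[Section~5]{RW1}.

\subsection{Semialgebraic sets and chains}
We use the Tarski--Seidenberg theorem and the triangulability of compact semialgebraic sets freely \cite{BCR}. We also need Hardt's triviality theorem \cite[Theorem~9.3.2]{BCR} in the following form.

Let $K$ be a semialgebraic set, and let $A_\pi,A'_\pi\subseteq K$ be semialgebraic families indexed by $\pi\in\Pi$. Then $\Pi$ has a finite semialgebraic partition into sets $\Pi_i$, with base points $\pi_i$, such that for $\pi\in\Pi_i$ there is a homeomorphism $h_\pi$ of $K$ mapping $A_{\pi_i}$ onto $A_\pi$ and $A'_{\pi_i}$ onto $A'_\pi$. The map $(\pi,z)\mapsto h_\pi(z)$ is semialgebraic.

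Homology is reduced and has real coefficients. A semialgebraic $d$-chain is a finite sum $\sum a_j\Gamma_j$ of oriented embedded semialgebraic $d$-simplices, and its mass is $\sum|a_j|\operatorname{vol}_d\Gamma_j$. Such chains define currents for which Stokes' formula holds \cite{Hardt}. By Crofton's formula, the members of a semialgebraic family of $d$-dimensional subsets of a fixed ball have uniformly bounded $d$-volume \cite[Chapter~5]{YC}.

\subsection{The $\bar\partial$-equation}
We use Kohn's theorem on the ball \cite[Chapter~5]{CS}. If $\theta$ is a smooth $\bar\partial$-closed $(p,q)$-form on $\BC$ with $q\geqs1$, then there is a smooth form $\beta$ on $\BC$ such that
\begin{equation}\label{eq:kohn}
\bar\partial\beta=\theta,\qquad\|\beta\|_{H^k(\BC)}\leqs C_k\|\theta\|_{H^k(\BC)},\quad k\geqs0.
\end{equation}

\section{Wave front sets and variable windows}\label{sec:windows}

From now on the indices range over
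\[
\mathscr I=\{(t,s):\ t\geqs0,\ s\geqs0,\ t+s>1\},
\]
and $\nu=\lambda^{t+s}$, where $\lambda\to\infty$. A quantity is called \emph{moderate} if it is $O(\lambda^N)$ for some $N$, and \emph{negligible} if it is $O(e^{-r\lambda})$ for every $r>0$. Both notions are understood uniformly in all other parameters. For $u\in\cS'(\rr d)$ and $\psi\in\cS(\rr d)$ set
\[
T_\psi u(x,\xi)=\int_{\rr d}u(\lambda^ty)\,\psi(y-x)\,e^{-i\nu\la y,\xi\ra}\,\dd y .
\]

\begin{defn}
Let $\psi\in\cS(\rr d)$ depend on $\lambda$ and possibly on further parameters. It is an \emph{$\ep$-window} if each of its Schwartz seminorms is moderate and
\[
\sup_{|y|\geqs\ep}\big(|\psi(y)|+|\wh\psi(\nu y)|\big)
\]
is negligible. It is a \emph{window} if this holds for all $\ep>0$. It is \emph{nondegenerate} if $\|\psi\|_{L^2}^{-1}$ is moderate.
\end{defn}

The next lemma adapts the usual change of window argument, cf.\ \cite[Section~3.2]{RW1}.

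\begin{lem}\label{lem:change}
Let $\fy,\psi$ be $\ep$-windows with $\fy$ nondegenerate, and let $U\subseteq\rr{2d}$ be bounded. If $T_\fy u$ is negligible on $U+\rB_{3\ep}$, then $T_\psi u$ is negligible on $U$.
\end{lem}

\begin{proof}
The inversion formula for $T_\fy$ gives
\[
|T_\psi u|\leqs\Big(\frac\nu{2\pi}\Big)^d\|\fy\|_{L^2}^{-2}\,|T_\fy u|*K,\qquad
K(x,\xi)=\Big|\int\overline{\fy(y)}\,\psi(y-x)e^{-i\nu\la y,\xi\ra}\,\dd y\Big|.
\]
The function $\la z\ra^{-N}T_\fy u(z)$ is moderate for some $N$, and $\la z\ra^NK(z)$ is moderate for every $N$.

If $|x|\geqs2\ep$, then for each $y$ one of $\fy(y)$ and $\psi(y-x)$ is negligible, so $K(x,\xi)$ is negligible. By Parseval's formula the same holds if $|\xi|\geqs2\ep$. Taking geometric means, we find that $\la z\ra^NK(z)$ is negligible on $|z|\geqs3\ep$ for every $N$. This part of the convolution is therefore negligible on $U$. The remaining part is negligible by assumption.
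\end{proof}

\begin{defn}
A point of $\rr{2d}$ lies outside $W^{t,s}(u)$ if $T_\psi u$ is negligible in a neighborhood of it, for some nondegenerate window $\psi$. The set $W_\infty^{t,s}(u)$ is defined in the same way, with ``negligible'' meaning $O(\lambda^{-N})$ for all $N$.
\end{defn}

Lemma \ref{lem:change} holds, with the same proof, for both meanings. Hence near a point outside the wave front set, $T_\psi u$ is negligible for every window $\psi$.

If $t,s>0$ and $\fy\in\Sigma_t^s(\rr d)\setminus0$, then $\psi(y)=\lambda^{td}\overline{\fy(\lambda^ty)}$ is a nondegenerate window, and $T_\psi u(x,\xi)=(2\pi)^{d/2}V_\fy u(\lambda^tx,\lambda^s\xi)$. Therefore
\begin{equation}\label{eq:identify1}
W^{t,s}(u)\setminus0=\WF^{t,s}(u),\qquad W_\infty^{t,s}(u)\setminus0=\WF_{\rm g}^{s/t}(u).
\end{equation}
If $t=0$, a fixed nonzero function in $G^s$ with support in $\rB_\ep$ is a nondegenerate $\ep$-window. Lemma \ref{lem:change} with small $\ep$ gives
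\begin{equation}\label{eq:identify2}
W^{0,s}(u)\cap\{\xi\neq0\}=\WF_s(u),\qquad W_\infty^{0,s}(u)\cap\{\xi\neq0\}=\WF(u).
\end{equation}

The map $\psi\mapsto\wt\psi=\wh\psi(-\nu\,\cdot)$ is a bijection of the class of windows which preserves nondegeneracy. Fourier inversion gives
\begin{equation}\label{eq:fourierside}
T_\psi u(x,\xi)=\lambda^{sd}\int_{\rr d}\wh u(\lambda^s(\xi+\zeta))\,e^{i\nu\la x,\zeta\ra}\,\wt\psi(\zeta)\,\dd\zeta .
\end{equation}

\begin{lem}\label{lem:examples}
\begin{enumerate}[\rm(i)]
\item If $|\arg a|\leqs\pi/4$, $|a|/\lambda\to\infty$ and $|a|\lesssim\nu$, then $e^{-ay^2/2}$ is a nondegenerate window.
\item Let $\tau>0$ and let $\chi\in C_c^\infty(\rB_1)$ equal one on $\rB_{1/2}$. Then $\psi=\chi\,\omega\,e^{-\tau\nu y^2/2}$ is a window, uniformly for $\omega$ holomorphic with $|\omega|\leqs1$ in the interior of $\BC$.
\end{enumerate}
\end{lem}

\begin{proof}
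Claim (i) follows by computing the Fourier transform. In (ii) the seminorms are moderate by Cauchy's inequalities, and $\psi$ is clearly negligible for $|y|\geqs\ep$.

Let $|\eta|\geqs\ep$ and $\delta=\min(1/8,\ep/\tau)$. Take $\chi_1\in C_c^\infty(\rB_{1/2})$ with $0\leqs\chi_1\leqs1$ and $\chi_1=1$ on $\rB_{1/4}$. In the integral for $\wh\psi(\nu\eta)$ we move $y$ to $y-i\delta\chi_1(y)\eta/|\eta|$. The real part of the exponent becomes
\[
-\nu\Big(\frac\tau2|y|^2-\frac\tau2\delta^2\chi_1^2+\delta\chi_1|\eta|\Big)\leqs-\frac\nu2\big(\tau|y|^2+\delta\ep\chi_1\big)\leqs-c_0\nu
\]
with $c_0>0$. Since $t+s>1$, the integral is negligible.
\end{proof}

\section{A converse to the method of steepest descent}\label{sec:descent}

For a complex polynomial $f$ on $\cc d$ set
\[
A_\sigma(f)=\{z\in\BC:\ \re f(z)\leqs\sigma\},\qquad b(f)=\max_\SR\re f,\qquad M=2+\max_{2\BC}|\nabla f|.
\]

\begin{defn}
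The \emph{mountain pass level} of $f$ is
\[
c(f)=\inf\{\sigma\geqs b(f):\ \SR\text{ is homologous to zero in }A_\sigma(f)\}.
\]
We also put
\[
\|e^f\|_*=\sup_\omega\Big|\int_{\BR}\omega(y)e^{f(y)}\,\dd y\Big|,
\]
where $\omega$ is holomorphic with $|\omega|\leqs1$ in the interior of $\BC$.
\end{defn}

We have $b(f)\leqs c(f)\leqs\max_{\BR}\re f$. The level is homogeneous:
\begin{equation}\label{eq:homogeneous}
c(\tau f)=\tau c(f),\qquad\tau>0.
\end{equation}

\begin{thm}\label{thm:descent}
There is a constant $C=C(d,m)$ such that every polynomial $f$ of degree at most $m$ satisfies
\[
C^{-1}M^{-8d-1}e^{c(f)}\leqs\|e^f\|_*\leqs Ce^{c(f)}.
\]
Moreover $c(f)$ is a semialgebraic function of the coefficients of $f$.
\end{thm}

The Gaussians $f=-kz^2$ show that some power of $M$ is needed. In the rest of this section all constants depend only on $d$ and $m$. We first prove two lemmas.

\begin{lem}\label{lem:chains}
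Let $\deg f\leqs m$ and $\sigma\geqs b(f)$.
\begin{enumerate}[\rm(i)]
\item If $\SR$ is homologous to zero in $A_\sigma(f)$, then it bounds a semialgebraic chain in $A_\sigma(f)$ of mass at most $C$.
\item Otherwise there is a semialgebraic $d$-cycle $Z$ in $\cc d\setminus A_\sigma(f)$, of mass at most $C$, with linking number $\lk(\SR,Z)=1$.
\end{enumerate}
The set of pairs $(f,\sigma)$ in case {\rm(i)} is semialgebraic.
\end{lem}

\begin{proof}
Apply Hardt's theorem to $K=2\BC$, $\pi=(f,\sigma)$, $A_\pi=A_\sigma(f)$ and $A'_\pi=\SR$. The homeomorphisms $h_\pi$ preserve the fundamental class of $\SR$ up to sign. Hence the same case occurs throughout each $\Pi_i$, which proves the last statement.

In case (i), a triangulation of the pair $(A_{\pi_i},\SR)$ gives a semialgebraic chain $\Gamma_i$ in $A_{\pi_i}$ with boundary $\SR$. In case (ii), Alexander duality in $\cc d=\rr{2d}$ gives a piecewise linear $d$-cycle $Z_i$ outside $A_{\pi_i}$ with $\lk(\SR,Z_i)=1$. After a radial deformation outside $\BC$ we may take $Z_i$ in the interior of $2\BC$.

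Linking numbers are topological invariants up to sign. For $\pi\in\Pi_i$ we may therefore use $\pm h_\pi\Gamma_i$ or $\pm h_\pi Z_i$. The coefficients of these chains are fixed, and their simplices belong to finitely many semialgebraic families in $2\BC$. Their masses are thus bounded.
\end{proof}

\begin{lem}\label{lem:boundary}
We have $e^{b(f)}\leqs CM^{3d}\|e^f\|_*$.
\end{lem}

\begin{proof}
Choose $y_0\in\SR$ with $\re f(y_0)=b(f)$, and let $\omega(z)=e^{-L(1-\la z,y_0\ra)}$, where $L=KM^3$ and $K\geqs1$. Then $|\omega|\leqs1$ on $\BC$, and on $\BR$
\[
e^{-L|y-y_0|}\leqs\omega(y)\leqs e^{-L|y-y_0|^2/2}.
\]
Where $|y-y_0|\leqs1/(2M)$ we have $|f(y)-f(y_0)|\leqs\frac12$, hence $\re e^{f(y)-f(y_0)}\geqs\frac12$. On the rest of $\BR$ we use $|f(y)-f(y_0)|\leqs2M$. This gives, with $c_0>0$,
\[
\re\int_{\BR}\omega\,e^{f-f(y_0)}\,\dd y\geqs c_0L^{-d}-Ce^{2M-KM/8}.
\]
If $K=K(d)$ is large, the right-hand side is at least $c_0L^{-d}/2$ for all $M\geqs2$.
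\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:descent}]
The function $c$ is semialgebraic by Lemma \ref{lem:chains}.

Let $\sigma>c(f)$ and let $\Gamma$ be the chain of Lemma \ref{lem:chains} (i). Write $\dd z=\dd z_1\wedge\dots\wedge\dd z_d$. If $\omega$ is holomorphic near $\BC$, the form $\omega e^f\dd z$ is exact there, so
\[
\Big|\int_{\BR}\omega e^f\,\dd y\Big|=\Big|\int_\Gamma\omega e^f\,\dd z\Big|\leqs Ce^\sigma\sup_\BC|\omega|.
\]
A general $\omega$ is approximated by $\omega(\rho z)$ with $\rho\uparrow1$. This proves the upper bound.

The lower bound follows from Lemma \ref{lem:boundary} if $c(f)\leqs b(f)+5$. Otherwise we put $\sigma=c(f)-1>b(f)+4$ and take the cycle $Z$ of Lemma \ref{lem:chains} (ii). We shall turn $Z$ into a holomorphic amplitude.

\emph{Step 1: A closed form supported where $e^f$ is large.}
Let $\delta=1/M$ and $Z'=(1+\delta)Z$. If $z\in\supp Z'$ and $|z|\leqs1+\delta$, then $z/(1+\delta)$ belongs to $\BC\setminus A_\sigma(f)$ and has distance at most $\delta$ from $z$. Hence
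\begin{equation}\label{eq:onZ}
\re f>\sigma-1\quad\text{on }\supp Z'\cap(1+\delta)\BC.
\end{equation}
The closed $\delta$-neighborhood of $\SR$ lies in $(1+\delta)\BC$, and on it $\re f\leqs b(f)+1<\sigma-1$. It is therefore disjoint from $Z'$. Consequently
\[
\lk(\SR,Z'+w)=\lk((1+\delta)\SR,Z')=1,\qquad|w|\leqs\delta.
\]

Convolve the current $Z'$ with $\delta^{-2d}\rho(\cdot/\delta)$, where $\rho$ is a fixed smooth probability density supported in $\BC$. The result is a smooth closed $d$-form $\alpha$. Its integral over $\BR$ is, up to sign, an average of the intersection numbers of $\BR$ with $Z'+w$, and these are the linking numbers above. We fix the sign so that
\begin{equation}\label{eq:period}
\int_{\BR}\alpha=1.
\end{equation}
The mass bound gives $|\partial^\gamma\alpha|\leqs C_\gamma M^{2d+|\gamma|}$. By \eqref{eq:onZ} we have $\re f>\sigma-2$ on $\BC\cap\supp\alpha$.

\emph{Step 2: Reduction to a holomorphic form.}
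Let $\dd_f=e^{-f}\dd\,e^f=\bar\partial+\partial+\partial f\wedge$ and $\theta_0=e^{-f}\alpha$. By Cauchy's inequalities all derivatives of $f$ of positive order are $O(M)$ on $\BC$. Thus
\[
\dd_f\theta_0=0,\qquad\|\theta_0\|_{H^{2d+1}(\BC)}\leqs CM^{4d+1}e^{-\sigma}.
\]

Suppose that $0\leqs j<d$ and that $\theta_j$ is a smooth $\dd_f$-closed $d$-form on $\BC$ whose components have antiholomorphic degree at most $d-j$. The part of type $(j,d-j+1)$ of the equation $\dd_f\theta_j=0$ says that the component of $\theta_j$ of type $(j,d-j)$ is $\bar\partial$-closed. By \eqref{eq:kohn} this component equals $\bar\partial\beta_j$. The form $\theta_{j+1}=\theta_j-\dd_f\beta_j$ is again $\dd_f$-closed, it has antiholomorphic degree at most $d-j-1$, and
\[
\|\beta_j\|_{H^k}\leqs C_k\|\theta_j\|_{H^k},\qquad\|\theta_{j+1}\|_{H^{k-1}}\leqs C_kM\|\theta_j\|_{H^k}.
\]
After $d$ steps we reach $\theta_d=\omega\,\dd z$, and $\dd_f\theta_d=0$ means that $\omega$ is holomorphic. Put $\beta=\sum_j\beta_j$. Since $H^{d+1}(\BC)\subseteq C(\BC)$, we obtain
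\begin{equation}\label{eq:decomposition}
\alpha=\omega e^f\,\dd z+\dd(e^f\beta)\quad\text{on }\BC,\qquad\sup_\BC(|\omega|+|\beta|)\leqs CM^{5d+1}e^{-\sigma}.
\end{equation}

\emph{Step 3: Conclusion.}
By \eqref{eq:period}, \eqref{eq:decomposition}, Stokes' formula and Lemma \ref{lem:boundary},
\[
1=\int_{\BR}\omega e^f\,\dd y+\int_\SR e^f\beta
\leqs CM^{5d+1}e^{-\sigma}\big(\|e^f\|_*+e^{b(f)}\big)
\leqs CM^{8d+1}e^{-\sigma}\|e^f\|_* .
\]
As $\sigma=c(f)-1$, this is the lower bound.
\end{proof}

\section{Propagation of singularities}\label{sec:propagation}

Let $P$ satisfy \eqref{eq:petrovsky}. Then $e^{-i\tau P}$ is a bounded multiplier of $\cS(\rr d)$ for $\tau>0$, and \eqref{eq:cauchy} is solved by $\wh{u(\tau)}=e^{-i\tau P}\wh u_0$. For $z=(v,\xi)\in\rr{2d}$ and $p,q\geqs1$ set
\begin{equation}\label{eq:phase}
f_{z,p,q}(\zeta)=ipq\la v,\zeta\ra-iP(q(\xi+\zeta))-\tfrac12pq\,\zeta^2,\qquad\ell(z,p,q)=-c(f_{z,p,q}).
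\end{equation}
The function $\ell$ is semialgebraic by Theorem \ref{thm:descent}. It involves neither the time nor the indices.

\begin{defn}\label{def:velocity}
Let $(t,s)\in\mathscr I$. A point of $\rr{2d}$ lies outside the \emph{velocity set} $\cV^{t,s}(P)$ if
\[
\ell(z,\lambda^t,\lambda^s)/\lambda\to+\infty,\qquad\lambda\to\infty,
\]
uniformly for $z$ in a neighborhood of it. The set $\cV_\infty^{t,s}(P)$ is defined in the same way with the denominator $\log\lambda$.
\end{defn}

In view of \eqref{eq:identify1} and \eqref{eq:identify2}, the next result gives all four types of wave front set of $E_\tau$.

\begin{thm}\label{thm:main}
If $P$ satisfies \eqref{eq:petrovsky}, $(t,s)\in\mathscr I$ and $\tau>0$, then
\begin{align*}
W^{t,s}(E_\tau)&=\{(\tau v,\xi):\ (v,\xi)\in\cV^{t,s}(P)\},\\
W_\infty^{t,s}(E_\tau)&=\{(\tau v,\xi):\ (v,\xi)\in\cV_\infty^{t,s}(P)\}.
\end{align*}
\end{thm}

\begin{proof}
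Write $f=f_{z,\lambda^t,\lambda^s}$. We first show that
\begin{equation}\label{eq:criterion}
(\tau v_0,\xi_0)\notin W^{t,s}(E_\tau)\quad\Longleftrightarrow\quad\|e^{\tau f}\|_*\text{ is negligible for $z$ near }(v_0,\xi_0).
\end{equation}
By \eqref{eq:fourierside},
\begin{equation}\label{eq:TE}
T_\psi E_\tau(\tau v,\xi)=(2\pi)^{-d/2}\lambda^{sd}\int_{\rr d}e^{i\tau\nu\la v,\zeta\ra-i\tau P(\lambda^s(\xi+\zeta))}\,\wt\psi(\zeta)\,\dd\zeta,
\end{equation}
and the exponential is bounded because of \eqref{eq:petrovsky}.

Take first $\wt\psi=e^{-\tau\nu\zeta^2/2}$, which is a nondegenerate window. The integral in \eqref{eq:TE} then differs negligibly from $\int_{\BR}e^{\tau f}\dd\zeta$. This proves the implication from right to left.

Take next $\wt\psi=\chi\omega e^{-\tau\nu\zeta^2/2}$ as in Lemma \ref{lem:examples} (ii). The integral now differs from $\int_{\BR}\omega e^{\tau f}\dd\zeta$ by $O(e^{-\tau\nu/8})$. If $(\tau v_0,\xi_0)\notin W^{t,s}(E_\tau)$, Lemma \ref{lem:change} shows that it is negligible near $(v_0,\xi_0)$, uniformly in $\omega$. This proves \eqref{eq:criterion}.

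For $z$ in a bounded set the coefficients of $f$ are moderate. Theorem \ref{thm:descent} and \eqref{eq:homogeneous} therefore give
\begin{equation}\label{eq:rate}
\log\|e^{\tau f}\|_*=-\tau\,\ell(z,\lambda^t,\lambda^s)+O(\log\lambda).
\end{equation}
Thus the right-hand side of \eqref{eq:criterion} holds if and only if $(v_0,\xi_0)\notin\cV^{t,s}(P)$.

The proof of \eqref{eq:criterion} also applies to $W_\infty^{t,s}$, with the second meaning of ``negligible''. By \eqref{eq:rate} the condition is then $\ell/\log\lambda\to+\infty$.
\end{proof}

\begin{rem}
By \eqref{eq:fourierside}, the Fourier transform exchanges the indices and maps $(x,\xi)$ to $(\xi,-x)$. Hence the wave front set of an arbitrary chirp satisfying \eqref{eq:petrovsky} is
\[
W^{s,t}(e^{-iP})=\{(\xi,-v):\ (v,\xi)\in\cV^{t,s}(P)\}.
\]
If $P$ is real then $E_{-\tau}(x)=\overline{E_\tau(-x)}$, so Theorem \ref{thm:main} holds for all $\tau\neq0$.
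\end{rem}

We turn to other initial data. The hypothesis below excludes singularities that arrive from infinity. It holds for all compactly supported $u_0$, since $V_\fy u_0(x,\xi)$ then decays like $e^{-r|x|^{1/t}}$ for all $r$, up to a power of $\la\xi\ra$.

\begin{thm}\label{thm:data}
Let $t,s>0$, $t+s>1$ and $u_0\in\cS'(\rr d)$. Suppose there is no $y\neq0$ such that $(y,0)\in W^{t,s}(u_0)$ and $(-y,0)\in\cV^{t,s}(P)$. Then for $\tau>0$
\begin{equation}\label{eq:data}
W^{t,s}(u(\tau))\subseteq\{(y+\tau v,\xi):\ (y,\xi)\in W^{t,s}(u_0),\ (v,\xi)\in\cV^{t,s}(P)\}.
\end{equation}
No smaller set can replace $\cV^{t,s}(P)$ in \eqref{eq:data}.
\end{thm}

\begin{proof}
Let $\fy\in\Sigma_t^s(\rr d)\setminus0$. Then also $\fy*\fy\in\Sigma_t^s(\rr d)\setminus0$. Up to a factor of modulus one, $V_\fy u(\cdot,\xi)$ is the inverse Fourier transform of $\wh u\,\overline{\wh\fy(\cdot-\xi)}$. It follows that
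\begin{gather*}
|V_{\fy*\fy}u(\tau)(\lambda^tx,\lambda^s\xi)|\lesssim\lambda^{td}\int_{\rr d}Q_\lambda(x,y,\xi)\,\dd y,\\
Q_\lambda(x,y,\xi)=|V_\fy E_\tau(\lambda^t(x-y),\lambda^s\xi)|\,|V_\fy u_0(\lambda^ty,\lambda^s\xi)|.
\end{gather*}
Both short-time Fourier transforms in $Q_\lambda$ are polynomially bounded. Let $(x_0,\xi_0)$ lie outside the right-hand side of \eqref{eq:data}.

Let $|y|=1$. By the hypothesis, Theorem \ref{thm:main} and the scaling invariance of the wave front sets, either $(y,0)\notin W^{t,s}(u_0)$ or $(-y,0)\notin W^{t,s}(E_\tau)$. By compactness $Q_\lambda$ is negligible for $|y|=1$ and $(x,\xi)$ near the origin. Now
\[
Q_\lambda(x,y,\xi)=Q_{\lambda|y|^{1/t}}\big(x/|y|,\,y/|y|,\,|y|^{-s/t}\xi\big).
\]
Hence there is $R\geqs1$ such that $Q_\lambda\leqs C_re^{-r\lambda|y|^{1/t}}$ for all $r>0$, when $|y|\geqs R$ and $(x,\xi)\in\rB_1(x_0,\xi_0)$. The integral over $|y|\geqs R$ is thus negligible.

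If $|y|\leqs R$, then either $(y,\xi_0)\notin W^{t,s}(u_0)$ or $(x_0-y,\xi_0)\notin W^{t,s}(E_\tau)$. By compactness $Q_\lambda$ is negligible for $|y|\leqs R$ and $(x,\xi)$ near $(x_0,\xi_0)$. This proves \eqref{eq:data}.

Finally $W^{t,s}(\delta_0)=\{0\}\times\rr d$, so for $u_0=\delta_0$ the inclusion is an equality by Theorem \ref{thm:main}.
\end{proof}

\section{The structure of the velocity set}\label{sec:structure}

The functions $\lambda^t$ and $\lambda^s$ need not be semialgebraic. The following lemma gets around this.

\begin{lem}\label{lem:signs}
Let $\Psi(w,p,q)\in[-\infty,+\infty]$ be semialgebraic, where $w$ ranges over a semialgebraic set and $p,q\geqs1$.
\begin{enumerate}[\rm(i)]
\item The set of $w$ such that $\Psi(w,\lambda^t,\lambda^s)/\lambda\to+\infty$ is semialgebraic. It depends on $(t,s)$ only through the signs of finitely many affine functions with integer coefficients.
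\item For each $(t,s)$ there is $\delta>0$, independent of $w$, such that $\Psi(w,\lambda^t,\lambda^s)\to+\infty$ implies $\Psi(w,\lambda^t,\lambda^s)\geqs\lambda^\delta$ for large $\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
The truth of $\Psi(w,p,q)\geqs\mu$ is determined by the signs of finitely many polynomials
\[
G_j=\sum_kg_{j,k}(w)\,p^{k_1}q^{k_2}\mu^{k_3}.
\]
Substitute $p=\lambda^t$ and $q=\lambda^s$.

(i) Put $\mu=r\lambda$ and collect equal powers of $\lambda$. For large $\lambda$ the sign of $G_j$ is that of its leading nonzero coefficient, and all coefficients are polynomials in $(w,r)$. The grouping and the order of the terms depend only on the signs of the numbers $\la k-k',(t,s,1)\ra$. The condition that $\Psi\geqs r\lambda$ for large $\lambda$ is therefore semialgebraic in $(w,r)$, and depends only on these signs. It remains to quantify over $r$.

(ii) Write $G_j=\sum_e\lambda^eG_{j,e}(w,\mu)$, where $e$ runs through a finite set independent of $w$. Choose $\delta>0$ so that every $\delta k_3$ is smaller than every gap between two exponents $e$. Fix $w$, and take the largest $e$ for which $G_{j,e}(w,\cdot)\not\equiv0$, if there is one. The leading coefficient of this polynomial gives the sign of $G_j$ for large $\lambda$, both when $\mu$ is a large constant and when $\mu=\lambda^\delta$. If $\Psi\to+\infty$, then $\Psi\geqs\mu$ eventually holds in the first case, and hence in the second.
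\end{proof}

\begin{defn}\label{def:tame}
A distribution $u\in\cS'(\rr d)$ is \emph{tame} if there is a semialgebraic function $\Psi(z,\ep,p,q)$, defined for $z\in\rr{2d}$, $0<\ep<\frac14$ and $p,q\geqs1$, such that for all $(t,s)\in\mathscr I$
\begin{align*}
z\notin W^{t,s}(u)&\quad\Longleftrightarrow\quad\exists\ep:\ \Psi(z,\ep,\lambda^t,\lambda^s)/\lambda\to+\infty,\\
z\notin W_\infty^{t,s}(u)&\quad\Longleftrightarrow\quad\exists\ep:\ \Psi(z,\ep,\lambda^t,\lambda^s)/\log\lambda\to+\infty.
\end{align*}
\end{defn}

\begin{thm}\label{thm:structure}
The distributions $E_\tau$ are tame. Every tame $u$ has the following properties.
\begin{enumerate}[\rm(i)]
\item The sets $W^{t,s}(u)$ and $W_\infty^{t,s}(u)$ are semialgebraic.
\item There are finitely many affine functions with integer coefficients whose signs at $(t,s)\in\mathscr I$ determine $W^{t,s}(u)$.
\item For each $(t,s)\in\mathscr I$ we have $W^{\kappa t,\kappa s}(u)=W_\infty^{t,s}(u)$ for all large $\kappa$.
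\end{enumerate}
\end{thm}

\begin{proof}
For $E_\tau$ we let $\Psi(z,\ep,p,q)$ be the infimum of $\ell((v,\xi),p,q)$ over $(\tau v,\xi)\in\rB_\ep(z)$, and apply Theorem \ref{thm:main}.

Let $u$ be tame. Lemma \ref{lem:signs} (i) with $w=(z,\ep)$ gives (ii) and the first half of (i). The substitution $\lambda\mapsto\lambda^\kappa$ shows that $W_\infty^{t,s}(u)=W_\infty^{\kappa t,\kappa s}(u)\subseteq W^{\kappa t,\kappa s}(u)$ for $\kappa\geqs1$.

Conversely, let $z\notin W_\infty^{t,s}(u)$. Lemma \ref{lem:signs} (ii) gives $\Psi(z,\ep,\lambda^{\kappa t},\lambda^{\kappa s})\geqs\lambda^{\kappa\delta}$ for some $\ep$ and large $\lambda$. So $z\notin W^{\kappa t,\kappa s}(u)$ when $\kappa\delta>1$. This proves (iii), and with it the second half of (i).
\end{proof}

The case $t=0$ characterizes the equations \eqref{eq:cauchy} that have a smooth fundamental solution.

\begin{cor}\label{cor:smoothing}
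If $P$ satisfies \eqref{eq:petrovsky}, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $E_\tau\in C^\infty(\rr d)$ for some $\tau>0$.
\item There is $s>1$ such that $E_\tau\in G^s(\rr d)$ for all $\tau>0$.
\item $\ell(z,1,q)\to+\infty$ as $q\to\infty$, locally uniformly for $z\in\rr d\times(\rr d\setminus0)$.
\end{enumerate}
In this case the set of $s>1$ with $E_\tau\in G^s(\rr d)$ is a half-line which does not depend on $\tau$ and has a rational endpoint.
\end{cor}

\begin{proof}
By Lemma \ref{lem:signs} (ii), applied to the infimum of $\ell$ over balls, the denominator $\log\lambda$ may be omitted in Definition \ref{def:velocity}. By Theorem \ref{thm:main} and \eqref{eq:identify2}, both (i) and (iii) therefore say that $\cV_\infty^{0,2}(P)\subseteq\{\xi=0\}$. Likewise $E_\tau\in G^s(\rr d)$ means that $\cV^{0,s}(P)\subseteq\{\xi=0\}$. The remaining claims follow from Theorem \ref{thm:structure} (ii) and (iii).
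\end{proof}

\section{Real and complex rays}\label{sec:rays}

The Hamiltonian trajectory with frequency $\eta\in\cc d$ has velocity $\nabla P(\eta)$. We introduce its rescaled data and its imaginary action,
\[
R_\lambda(\eta)=(\lambda^{-t}\nabla P(\eta),\lambda^{-s}\eta),\qquad
I(\eta)=\im P(\eta)-\la\re\nabla P(\eta),\im\eta\ra .
\]

\begin{prop}\label{prop:rays}
Let $P$ satisfy \eqref{eq:petrovsky}, and let $(t,s)\in\mathscr I$ and $z_0\in\rr{2d}$.
\begin{enumerate}[\rm(i)]
\item If $P$ is real and $R_{\lambda_n}(\eta_n)\to z_0$ with $\lambda_n\to\infty$ and $\eta_n\in\rr d$, then $z_0\in\cV_\infty^{t,s}(P)\subseteq\cV^{t,s}(P)$.
\item If $z_0\in\cV^{t,s}(P)$, then for every neighborhood $\Omega\subseteq\cc{2d}$ of $z_0$ there are $\lambda_n\to\infty$ and $\eta_n\in\cc d$ such that $R_{\lambda_n}(\eta_n)\in\Omega$ and $I(\eta_n)=O(\lambda_n)$.
\end{enumerate}
\end{prop}

\begin{proof}
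(i) Fix $n$ and let $f$ be the phase \eqref{eq:phase} at $z=R_{\lambda_n}(\eta_n)$, $p=\lambda_n^t$, $q=\lambda_n^s$. Then $\nabla f(0)=0$, and $\re f=-pq|\zeta|^2/2$ on $\rr d$. By rescaling and dominated convergence,
\[
k^{d/2}\Big|\int_{\BR}e^{kf}\dd\zeta\Big|\longrightarrow\Big|\int_{\rr d}e^{\la f''(0)\zeta,\zeta\ra/2}\dd\zeta\Big|\neq0,\qquad k\to\infty.
\]
Theorem \ref{thm:descent} and \eqref{eq:homogeneous} give $e^{kc(f)}\gtrsim k^{-d/2}$, so $c(f)\geqs0$. Thus $\ell\leqs0$ along the sequence, which proves (i).

(ii) Suppose the conclusion fails for $\Omega$. Then $J(\lambda)=\inf\{|I(\eta)|:R_\lambda(\eta)\in\Omega\}$ satisfies $J/\lambda\to\infty$. Choose $a=a(\lambda)>0$ with $a/\lambda\to\infty$, $a/\nu\to0$ and $a/J\to0$. Let $0<\ep<\frac13$ be such that $\Omega$ contains the complex ball of radius $6\ep$ about $z_0$. For $(v,\xi)\in\rB_\ep(z_0)$ put
\[
f(\zeta)=i\nu\la v,\zeta\ra-iP(\eta)-\tfrac12a\zeta^2,\qquad\eta=\lambda^s(\xi+\zeta).
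\]
We claim that for large $\lambda$
\begin{equation}\label{eq:nocritical}
|\zeta|\leqs3\ep,\quad|\re f(\zeta)|\leqs a\quad\Longrightarrow\quad|\nabla f(\zeta)|>a.
\end{equation}
Indeed, if $|\nabla f(\zeta)|\leqs a$ at such a point, then $|\nu v-\lambda^s\nabla P(\eta)|\leqs2a$. This gives $R_\lambda(\eta)\in\Omega$ and $|I(\eta)|\leqs4a<J$, a contradiction.

Let $0\leqs\chi\leqs1$ be smooth, supported in $|\zeta|<3\ep$ and equal to one for $|\zeta|\leqs2\ep$. Deform $\BR$ during the time $\ep$ along the Lipschitz vector field
\[
-\chi\,\frac{\operatorname{grad}\re f}{\max(a,|\nabla f|)}.
\]
The flow preserves $\BC$, fixes $\SR$, has speed at most one and does not increase $\re f$. On $\BR$ we have $\re f\leqs C-a|\zeta|^2/2$. A point that starts in $|\zeta|\leqs\ep$ stays where $\chi=1$. By \eqref{eq:nocritical}, $\re f$ decreases along its path at a rate at least $a$ as long as $\re f\geqs-a$. Hence $c(f)\leqs C-a\ep^2/2$.

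By Theorem \ref{thm:descent} the integral $\int_{\BR}e^f\dd\zeta$ is negligible. Now \eqref{eq:TE}, with the nondegenerate window $\wt\psi=e^{-a\zeta^2/2}$, shows that $z_0\notin W^{t,s}(E_1)=\cV^{t,s}(P)$.
\end{proof}

When $t\geqs s(m-1)$ the two bounds agree. For tempered data this removes the restriction $s(m-1)>1$ from the propagation theorem of \cite{W1}.

\begin{cor}
Let $P$ be real of degree $m\geqs2$, and let $s>0$, $t+s>1$ and $u_0\in\cS'(\rr d)$. If $t=s(m-1)$ then
\[
\WF^{t,s}(u(\tau))=\{(y+\tau\nabla P_m(\xi),\xi):\ (y,\xi)\in\WF^{t,s}(u_0)\}.
\]
If $t>s(m-1)$ then $\WF^{t,s}(u(\tau))=\WF^{t,s}(u_0)$.
\end{cor}

\begin{proof}
The maps $\lambda^{-t}\nabla P(\lambda^s\,\cdot)$ converge locally uniformly on $\cc d$, to $\nabla P_m$ and to zero respectively. By Proposition \ref{prop:rays}, $\cV^{t,s}(P)$ is the real graph of the limit. The hypothesis of Theorem \ref{thm:data} then holds for all data. We apply that theorem to $P$ and to $-P$.
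\end{proof}

For $t<s(m-1)$ complex rays can carry singularities that real rays do not account for.

\begin{prop}\label{prop:ghost}
Let $d=2$, $\mu=1+\xi_2^2$ and $P(\xi)=\mu\xi_1+\frac13\mu^l\xi_1^3$ with $l\in\{2,3\}$, so that $|\nabla P(\xi)|\geqs1+|\xi|^2$ on $\rr2$.
\begin{enumerate}[\rm(i)]
\item If $l=3$, the singular support of $E_\tau$ contains the line $x_2=0$ for every $\tau>0$.
\item If $l=2$ and $s>\frac12$, the point $x=0$, $\xi=(0,1)$ belongs to $\WF^{s,s}(E_\tau)$ if and only if $s\leqs1$. It does not belong to $\WF_{\rm g}(E_\tau)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem \ref{thm:main} we may take $\tau=1$. Integration in $\xi_1$ gives, in terms of the Airy function,
\[
E_1(x)=\frac1{2\pi}\int e^{ix_2\xi_2}A(x_1,\xi_2)\,\dd\xi_2,\qquad A(x_1,\xi_2)=\mu^{-l/3}\Ai\big(\mu^{-l/3}(\mu-x_1)\big).
\]

(i) The difference $A-\Ai(1)/\mu$ and its derivatives in $x_1$ are $O(\mu^{-2})$, locally uniformly in $x_1$. Hence $E_1-\frac12\Ai(1)e^{-|x_2|}\in C^2(\rr2)$, and $\Ai(1)>0$.

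(ii) The function $A$ is bounded. The asymptotics of $\Ai$ show that $A=\exp(-(\frac23+o(1))\xi_2)$ as $\xi_2\to+\infty$ with $|x_1|\lesssim\xi_2$. For $\fy=e^{-x^2/2}\in\Sigma_s^s(\rr2)$, the quantity $|V_\fy E_1(x,\xi)|$ is a constant multiple of
\[
\Big|\iint A(y,\eta)\,e^{i(x_2\eta-y\xi_1)}\,e^{-((y-x_1)^2+(\eta-\xi_2)^2)/2}\,\dd y\,\dd\eta\Big|.
\]
The points at distance more than $\xi_2/2$ from $(x_1,\xi_2)$ contribute $O(e^{-\xi_2^2/8})$. Therefore $|V_\fy E_1|\lesssim e^{-\xi_2/4}$ when $|x_1|\leqs\xi_2$. When $x=0$ and $\xi_1=0$ the remaining integrand is positive, and $|V_\fy E_1|\geqs e^{-\xi_2}$ for large $\xi_2$. The claims follow on taking $\xi_2$ of size $\lambda^s$.
\end{proof}

\section{The wave front sets of holonomic distributions}\label{sec:holonomic}

A tempered distribution is \emph{holonomic} if it generates a holonomic module over the algebra of differential operators with polynomial coefficients \cite{Bernstein}. Polynomials and derivatives of $\delta_0$ are examples. The class is a vector space, and it is invariant under the Fourier transform and under multiplication by $e^{-i\tau P}$. In particular \eqref{eq:cauchy} preserves it.

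\begin{thm}\label{thm:holonomic}
Every holonomic $u\in\cS'(\rr d)$ is tame, and thus has the properties {\rm(i)--(iii)} of Theorem \ref{thm:structure}. In particular $s\mapsto\WF^{s,s}(u)$ changes only at finitely many rational points, and $\WF^{s,s}(u)=\WF_{\rm g}(u)$ for large $s$.
\end{thm}

The proof uses the following known result. The map $\pi$ and property (a) are due to Kedlaya \cite{Kedlaya} and Mochizuki \cite[Chapter~16]{Mochizuki}. For (b) see \cite[Chapter~20]{Mochizuki} and \cite[Chapter~12]{Sabbah}; the two are combined in \cite[Section~7.3]{DK}.

\begin{thm}\label{thm:KM}
Let $\dd Y=AY$ be an integrable linear system on $\cc n$ with rational coefficients, which have no poles on $U=\{g\neq0\}$, where $g\neq0$ is a polynomial. There are a smooth projective variety $X$ and a birational morphism $\pi:X\to\mathbf P^n$, which is an isomorphism over $U$, such that $X\setminus\pi^{-1}U$ is a divisor with simple normal crossings and the following holds.

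At any point of $X$ take coordinates in which the divisor is $x_1\cdots x_k=0$. After replacing $x_1,\dots,x_k$ by suitable roots, there are germs $\phi_j\in\co\{x\}[1/x_1\cdots x_k]$ such that:
\begin{enumerate}[\rm(a)]
\item over $\co[[x]][1/x_1\cdots x_k]$ the system is a direct sum of regular singular systems twisted by the $e^{\phi_j}$;
\item on a sufficiently small polysector around any direction it has a fundamental matrix $G\operatorname{diag}(e^{\phi_j})$, where $|G^{\pm1}|\lesssim|x_1\cdots x_k|^{-N}$ for some $N$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:growth}
Let $Y\not\equiv0$ be a holomorphic solution of such a system on a connected open semialgebraic set $\Omega\subseteq U$. There is a semialgebraic function $\Theta$ on $\Omega$ such that
\[
\log|Y(w)|=\Theta(w)+O\big(\log(2+|w|+|g(w)|^{-1})\big).
\]
\end{lem}

\begin{proof}
We use regular functions on $X$ as coordinates. The coefficients of the system are then germs that are algebraic over $\co(x)$. We first show that the $\phi_j$ may be taken algebraic as well.

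Let $\Pi_i$ denote the polar part with respect to $x_i$, for $i\leqs k$. The Laurent coefficients in $x_i$ of an algebraic germ are algebraic in the other variables. To see this, multiply by a power of $x_i$, set $x_i=0$ in a polynomial relation that is not divisible by $x_i$, subtract the leading term and repeat. Thus $\Pi_i$ preserves algebraic germs.

It also follows that the equation for $\partial Y/\partial x_i$ is defined over $K((x_i))$, where $K$ is the algebraic closure of the field of rational functions of the other variables. Its Levelt--Turrittin exponents have coefficients in $K$, and they are unchanged when $K$ is extended. By (a) they are the $\Pi_i\phi_j$, which are hence algebraic.

The projections $\Pi_i$ commute. So $\phi_j-\prod_i(1-\Pi_i)\phi_j$ is algebraic, while $\prod_i(1-\Pi_i)\phi_j$ is holomorphic and can be absorbed in $G$. We may therefore assume that each $\re\phi_j$ is semialgebraic.

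The real oriented blow-up of $X$ along the divisor is compact. Hence finitely many semialgebraic polysectors as in (b) cover $U$. Their intersections with $\Omega$ have finitely many components. On each component $Y=G\operatorname{diag}(e^{\phi_j})\gamma$ with a constant vector $\gamma\neq0$, so
\[
\log|Y|=\max_{\gamma_j\neq0}\re\phi_j+O\big(\log(2+|x_1\cdots x_k|^{-1})\big).
\]
The pullback of a local equation of $\mathbf P^n\setminus U$ is divisible by $x_1\cdots x_k$. This gives $|x_1\cdots x_k|\gtrsim|g(w)|\la w\ra^{-\deg g-1}$, and the error has the required size. We number the components, and at each point let $\Theta$ be the maximum above on the first component containing it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holonomic}]
We may assume $u\neq0$. The function
\[
F(\zeta,a)=\int_{\rr d}u(y)\,e^{\la\zeta,y\ra-ay^2/2}\,\dd y
\]
is holomorphic for $\zeta\in\cc d$, $\re a>0$, and it is not identically zero. Holonomicity of modules is preserved by adding variables, by twisting with the exponential of a polynomial, and by direct image \cite{Bernstein}. So $F$ is holonomic, and its derivatives span a space of finite dimension over $\co(\zeta,a)$.

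Let $Y$ be a vector of derivatives of $F$ that form a basis of this space, with first entry $F$. It solves an integrable system with rational coefficients. Let $g$ be a common denominator, let $k=\deg g$, and take $\Theta$ from Lemma \ref{lem:growth} on the set where $\re a>0$ and $g\neq0$.

Put $p=\lambda^t$ and $q=\lambda^s$, so that $\nu=pq$. For $w=(w',b)\in\cc{d+1}$ with $|b-1|\leqs\frac12$ set
\[
Lw=(qw',bq/p),\qquad H(w)=|\re w'|^2/(2\re b).
\]
By Lemma \ref{lem:examples} (i), $\psi=e^{-b\nu y^2/2}$ is a nondegenerate window, uniformly in $b$. A change of variables gives
\[
|T_\psi u(x,\xi)|=p^{-d}e^{-\nu H(w)}|F(Lw)|,\qquad w=(bx-i\xi,b).
\]
Hence $z=(x,\xi)\notin W^{t,s}(u)$ if and only if $e^{-\nu H}F\circ L$ is negligible in a complex neighborhood of $w_z=(x-i\xi,1)$. We claim that Definition \ref{def:tame} is satisfied by
\[
\Psi(z,\ep,p,q)=\inf\big\{pqH(w)-\Theta(Lw):\ |w-w_z|<\ep,\ |g(Lw)|\geqs(pq)^{-2k-1}\big\}.
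\]
Note that $\Theta(Lw)=\log|Y(Lw)|+O(\log\lambda)$ at the points admitted in the infimum. Also, $\nu H$ varies by $O(1)$ on balls of radius $1/\nu$ near $w_z$.

Suppose $e^{-\nu H}F\circ L$ is negligible near $w_z$. By Cauchy's inequalities on such balls, so is $e^{-\nu H}Y\circ L$. Thus $\Psi/\lambda\to+\infty$ for small $\ep$.

Conversely, suppose $\Psi/\lambda\to+\infty$. Then $e^{-\nu H}F\circ L$ is negligible at the admitted points. Let $|w-w_z|<\ep/2$. The polynomial $g\circ L$ has a coefficient of modulus $\gtrsim\nu^{-k}$. By equivalence of norms on polynomials of degree at most $k$, the same is true of $\sigma\mapsto g(L(w+\sigma e))$ for some unit vector $e$.

Choose a radius $\rho\in[1/(2\nu),1/\nu]$ at distance $\gtrsim1/\nu$ from the moduli of the roots of this polynomial. Factorization shows that it has modulus $\gtrsim\nu^{-2k}$ on $|\sigma|=\rho$. For large $\lambda$ the circle $w+\sigma e$, $|\sigma|=\rho$, therefore consists of admitted points. By the maximum principle $e^{-\nu H(w)}F(Lw)$ is negligible, uniformly in $w$.

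All losses in this argument are moderate. It therefore also proves the equivalence for $W_\infty^{t,s}(u)$.
\end{proof}

\end{document}
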